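# Uniqueness and nondegeneracy for a Hamiltonian elliptic system by sliding dilations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cassani and Romani recently proved that, below the critical hyperbola, the system $-\Delta u+u=v^{p-1}$, $-\Delta v+v=u^{q-1}$ in $\mathbb R^N$ has exactly one positive solution up to translation, and that it is nondegenerate. We give a short proof of the full theorem. For uniqueness, we compare one solution with the dilations of another, in the order "$f/g$ is radially nondecreasing". Nondegeneracy follows from two positivity arguments. We need no spectral theory, spherical harmonics, Liouville theorem or continuation. Kwong's scalar theorem is not used and comes out as a special case.

## 1. Introduction

Assume throughout that

$$N\ge2,\qquad p,q>2,\qquad \frac1p+\frac1q>\frac{N-2}{N},$$

and put $a=p-1$, $b=q-1$. We study

$$-\Delta u+u=v^a,\qquad -\Delta v+v=u^b\qquad\text{in }\mathbb R^N. \tag{1}$$

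A *positive weak solution* is a pair of positive functions in $H^1(\mathbb R^N)$, with $v^a,u^b\in L^1_{\rm loc}$, that satisfies (1) in distributions.

**Theorem** ([CR, Theorem 1.2]). *Every positive weak solution of (1) is smooth and decays exponentially. Moreover:*

1. *There is exactly one positive weak solution that is radial about the origin, and every positive weak solution is a translate of it.*
2. *At a positive weak solution $(u,v)$, the linearised system*
$$(-\Delta+1)\phi=a v^{a-1}\psi,\qquad(-\Delta+1)\psi=b u^{b-1}\phi \tag{2}$$
*has solution space $\operatorname{span}\{(\partial_ju,\partial_jv):1\le j\le N\}$ in each of $(L^\infty)^2$, $(L^2)^2$, $(H^1)^2$ and $(H^2)^2$.*

### Previous results

Existence and regularity are classical [BMR], and radial symmetry is due to Busca and Sirakov [BS]. For $p=q$ the system reduces to a single equation, and uniqueness is Kwong's theorem [Kw]. An, Chern and Shi [ACS] treated the one-dimensional system.

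To my knowledge, the only proof of the full theorem is that of Cassani and Romani [CR]. It has three stages.

- **Radial nondegeneracy** comes from a cumulative Pohožaev inequality and a monotone second eigenfunction of a compact weighted operator.
- **Nonradial modes** are treated by spherical harmonics and a comparison of Bessel kernels of different orders.
- **Uniqueness** is deduced from nondegeneracy. This takes a blow-up analysis based on a Liouville theorem, compactness of the solution set, the implicit function theorem, continuation to $p=q$, and Kwong's theorem.

Later work on related equations also derives uniqueness from a spectral analysis, either by continuation [CW] or by a minimax argument [XZZ].

### What is new

The new contribution is the proof, which removes all the tools just listed. It rests on two observations.

- If $p\le q$, then $u/v$ is radially nondecreasing (Lemma 2).
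- Consequently, for $\lambda>1$, the dilation $(u(\lambda\,\cdot),v(\lambda\,\cdot))$ is a strict supersolution for the order of monotone quotients (Lemma 4).

Sliding $\lambda$ from $\infty$ down to $1$ then proves uniqueness directly, without the linearised system (Section 4). The same order gives radial nondegeneracy, and reflections handle all nonradial modes at once (Section 5).

Apart from textbook analysis, the only result we import is the symmetry theorem of [BS], which [CR] uses in the same way.

Some ingredients have earlier sources. Lemma 1 expresses the total positivity of a Sturm–Liouville Green function [Ka], and its non-strict form is in [CR]. The Wronskian of Lemma 2 and the test function $\zeta$ of Section 5 also appear in [CR]. The sliding follows the pattern of Krasnosel'skii's uniqueness argument for concave operators [Kr], with dilations in place of scalar multiples. The replacement of $h$ by $\int|h'|$ in Section 5 is a derivative rearrangement; compare [CW], where such a device is credited to Fan, Li and Zhang.

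## 2. Classical preliminaries

Let $R=(-\Delta+1)^{-1}$, acting on tempered distributions. It is convolution with a positive, radial, strictly decreasing kernel $G$ of integral one. It maps $L^s$ to $W^{2,s}$ for $1<s<\infty$, and it maps $L^\infty$ to bounded $C^1$ functions with bounded gradient [St, Chapter V]. By Young's inequality,

$$R:L^s\to L^t\ \text{ is bounded if }\ 0\le \frac1s-\frac1t<\frac2N. \tag{3}$$

Put $\theta=1-\frac1p-\frac1q$. Our hypotheses give $0<\theta<2/N$. We write $p'$ for the exponent conjugate to $p$.

**Regularity and decay.** Let $(u,v)$ be a positive weak solution. Test the first equation with nonnegative $C_c^\infty$ functions converging to $v$ in $H^1$ and almost everywhere. Fatou's lemma gives $v\in L^p$, and likewise $u\in L^q$. Hence

$$u=R(v^a),\qquad v=R(u^b). \tag{4}$$

Choose an integer $k\ge1$ such that $\varepsilon=1/k$ satisfies $\theta+\varepsilon<2/N$. Suppose $u\in L^{q/t}$ and $v\in L^{p/t}$, where $\varepsilon\le t\le1$. Then $v^a\in L^{p'/t}$, and

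$$0<\frac t{p'}-\frac{t-\varepsilon}q=t\theta+\frac\varepsilon q<\frac2N .$$

So (3) gives $u\in L^{q/(t-\varepsilon)}$, and likewise $v\in L^{p/(t-\varepsilon)}$. Starting from $t=1$, we reach $u,v\in L^\infty$ in $k$ steps. By (4), $u$ and $v$ are everywhere positive and Lipschitz. They therefore tend to zero at infinity, and they are smooth by Schauder theory.

For $0<c<1$ we have, outside a large ball,

$$(-\Delta+c^2)(u+v)\le0\le(-\Delta+c^2)e^{-c|x|}.$$

The maximum principle and interior gradient estimates give

$$u+v+|\nabla u|+|\nabla v|\le C_c\,e^{-c|x|}. \tag{5}$$

This last argument also shows that positive classical solutions tending to zero are weak solutions.

**Existence.** Let $C_*$ be the norm of $R:L^{p'}\to L^q$, which is finite by (3). By the Riesz rearrangement inequality [LL, Theorem 3.7], there is a maximising sequence of nonnegative, radially nonincreasing $F_n$ with $\|F_n\|_{p'}=1$. We may assume $F_n\rightharpoonup F$.

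The functions $RF_n$ are bounded in $W^{2,p'}$, so they converge to $RF$ in $L^q_{\rm loc}$. They are radially nonincreasing, so $RF_n\le C|x|^{-N/p'}$. Since $q>p'$, they converge in $L^q$, and $F$ is a maximiser. Its Euler–Lagrange equation is $R((RF)^b)=C_*^qF^{1/a}$. Thus

$$u=\tau^aRF,\qquad v=\tau F^{1/a},\qquad \tau=C_*^{-q/(ab-1)}, \tag{6}$$

solves (4) in $L^q\times L^p$. By the preceding bootstrap, it is a positive weak solution.

**Symmetry.** The system is cooperative and fully coupled, and the Jacobian of $(v^a-u,\,u^b-v)$ at the origin is $-\mathrm{Id}$. We use the following case of [BS, Theorem 2].

> If $u,v\in C^2(\mathbb R^N)$ are positive, solve (1) and tend to zero at infinity, then they are radial and radially nonincreasing about a common point.

We call a solution a *profile* if that point is the origin. It remains to prove that there is at most one profile and that it is nondegenerate. Exchanging the components if necessary, **we assume $p\le q$.**

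## 3. The order of monotone quotients

We regard radial functions as functions of $r=|x|$. For positive smooth radial $f,g$, write

- $f\preceq g$ if $f/g$ is nondecreasing;
- $f\prec g$ if $(f/g)'>0$ on $(0,\infty)$ and $(f/g)''(0)>0$.

Thus $f\preceq g$ means that $g$ is more concentrated than $f$. The relation $\preceq$ is transitive and is preserved by dilations and by positive powers. If $f\preceq g\preceq f$, then $f/g$ is constant. Taking logarithms shows that $f\preceq g\prec h$ implies $f\prec h$.

The resolvent also preserves this order.

**Lemma 1.** *Let $f,g$ be bounded continuous radial functions, with $g>0$ and $f/g$ nondecreasing; $f$ may change sign. Then $w=Rf/Rg$ is nondecreasing. If $f/g$ is not constant, then $w'>0$ on $(0,\infty)$ and $w''(0)>0$.*

*Proof.* Let $I$ and $K$ be the positive radial solutions of $\Delta z=z$ that are, respectively, regular at $0$ and decaying at infinity. Normalise them by $r^{N-1}(I'K-IK')=1$. Variation of constants gives

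$$Rf=KA_f+IB_f,\qquad (Rf)'=K'A_f+I'B_f,$$

where $A_f=\int_0^rIf\,s^{N-1}ds$ and $B_f=\int_r^\infty Kf\,t^{N-1}dt$. Therefore

$$r^{N-1}(Rg)^2\,w'=A_gB_f-A_fB_g=\int_0^r\!\!\int_r^\infty I(s)K(t)\big[g(s)f(t)-f(s)g(t)\big](st)^{N-1}\,dt\,ds .$$

The bracket is nonnegative. If $f/g$ is not constant, it is positive for small $s$ and large $t$, so $w'(r)>0$. In that case, dividing by $r^N$ and letting $r\to0$ gives

$$(Rg)(0)^2\,w''(0)=\frac{I(0)}N\int_0^\infty K(t)\big[g(0)f(t)-f(0)g(t)\big]t^{N-1}dt>0. \qquad\square$$

**Lemma 2.** *Every profile satisfies $u\preceq v\preceq v^a$, and $v^a/u\to0$ at infinity.*

*Proof.* Put $W=r^{N-1}(u'v-uv')$. By (1),

$$W'=r^{N-1}(u^q-v^p).$$

Also $W(0)=0$, and $W\to0$ at infinity by (5). Suppose $W$ has a negative minimum at $r_0$. At that point $u^q=v^p$ and $u'/u<v'/v\le0$. Since $q\ge p$,

$$W''(r_0)=r_0^{N-1}u^q\Big(q\frac{u'}u-p\frac{v'}v\Big)<0,$$

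which is impossible at a minimum. Hence $W\ge0$, that is, $u\preceq v$.

Since $v$ is nonincreasing and $a>1$, we have $v\preceq v^a$. Finally, $v/u$ is bounded, so $v^a/u\le Cv^{a-1}\to0$. $\square$

**Lemma 3.** *For a profile, let $y=-u'/u$. Then $y>0$ on $(0,\infty)$, $y(0)=0$, $y'(0)>0$, and $y(r)\to1$ as $r\to\infty$.*

*Proof.* Lemma 1 with $f=1$ and $g=v^a$ gives $1\prec u$. This proves everything except the limit. By (1),

$$y'=y^2-1-\frac{N-1}r\,y+\frac{v^a}u .$$

Fix $\varepsilon\in(0,1)$. By Lemma 2 there is $c>0$ such that, for large $r$, we have $y'\ge cy^2$ wherever $y\ge1+\varepsilon$, and $y'\le-c$ wherever $y\le1-\varepsilon$. The first case would make $y$ blow up at a finite radius, and the second would make $y$ negative. So neither occurs for large $r$. $\square$

Write $f_\lambda(x)=f(\lambda x)$. The next lemma is the key step.

**Lemma 4.** *Let $(u,v)$ be a profile. For $\lambda>1$,*

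$$R(v_\lambda^a)\prec u_\lambda,\qquad R(u_\lambda^b)\preceq v_\lambda. \tag{7}$$

*Moreover, $Ru\prec u$ and $Rv\preceq v$.*

*Proof.* Let $\lambda\ge1$. Rescaling (1) gives $(-\Delta+1)u_\lambda=\lambda^2v_\lambda^a-(\lambda^2-1)u_\lambda$, and similarly for $v_\lambda$. Applying $R$ and dividing, we get

$$\frac{u_\lambda}{R(v_\lambda^a)}=\lambda^2-(\lambda^2-1)\frac{Ru_\lambda}{R(v_\lambda^a)},\qquad \lambda^2\,\frac{R(u_\lambda^b)}{v_\lambda}=1+(\lambda^2-1)\frac{Rv_\lambda}{v_\lambda}. \tag{8}$$

By Lemmas 1 and 2, $Ru_\lambda\prec R(v_\lambda^a)$. For $\lambda=1$ this says $Ru\prec u$. For $\lambda>1$, the first identity in (8) turns it into $R(v_\lambda^a)\prec u_\lambda$.

Using Lemmas 1 and 2 again, we obtain for every $\lambda\ge1$

$$Rv_\lambda\preceq R(v_\lambda^a)\preceq u_\lambda\preceq v_\lambda .$$

In particular $Rv\preceq v$. The second identity in (8) now gives $R(u_\lambda^b)\preceq v_\lambda$. $\square$

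## 4. Uniqueness

Let $(u,v)$ and $(\tilde u,\tilde v)$ be profiles. For $\lambda>1$,

$$\tilde u\preceq u_\lambda\quad\Longrightarrow\quad\tilde u\prec u_\lambda. \tag{9}$$

Indeed, Lemma 1 and (7) give successively

$$\tilde v=R(\tilde u^b)\preceq R(u_\lambda^b)\preceq v_\lambda,\qquad \tilde u=R(\tilde v^a)\preceq R(v_\lambda^a)\prec u_\lambda .$$

Let $y=-u'/u$ and $\tilde y=-\tilde u'/\tilde u$. By Lemma 3, the functions $\eta=(1+1/r)y$ and $\tilde\eta=(1+1/r)\tilde y$ extend to positive continuous functions on the compact interval $[0,\infty]$. Hence

$$\Theta(\lambda,r):=\frac{\lambda y(\lambda r)}{\tilde y(r)}=\frac{\lambda^2(1+r)}{1+\lambda r}\cdot\frac{\eta(\lambda r)}{\tilde\eta(r)}$$

extends continuously to $[1,\infty)\times[0,\infty]$. It satisfies $\Theta\ge c\lambda$ for some $c>0$, and

$$\Theta(\lambda,0)=\frac{\lambda^2y'(0)}{\tilde y'(0)},\qquad\Theta(\lambda,\infty)=\lambda .$$

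So $m(\lambda)=\min_{0\le r\le\infty}\Theta(\lambda,r)$ is continuous, and $m(\lambda)>1$ for large $\lambda$.

Since $(\log(\tilde u/u_\lambda))'=\lambda y(\lambda r)-\tilde y(r)$, we have $m(\lambda)\ge1$ exactly when $\tilde u\preceq u_\lambda$.

Suppose $m(\lambda)=1$ for some $\lambda>1$. Then (9) gives $\Theta(\lambda,r)>1$ for $0\le r<\infty$, while $\Theta(\lambda,\infty)=\lambda>1$. So $m(\lambda)>1$, a contradiction.

By continuity, $m>1$ on $(1,\infty)$ and $m(1)\ge1$. Thus $\tilde u\preceq u$. Exchanging the two profiles gives $u\preceq\tilde u$, so $\tilde u=tu$ for a constant $t>0$. By (4), $\tilde v=t^bv$ and $t=t^{ab}$. Since $ab>1$, we conclude that $t=1$. This proves part 1. $\square$

A positive $H^1$ solution $w$ of $-\Delta w+w=w^{p-1}$ gives the solution $(w,w)$ of (1) with $q=p$. So the argument includes Kwong's uniqueness theorem in $\mathbb R^N$.

## 5. Nondegeneracy

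Let $(u,v)$ be the profile. A solution of (2) in $(L^2)^2$ or $(L^\infty)^2$ satisfies

$$\phi=aR(v^{a-1}\psi),\qquad\psi=bR(u^{b-1}\phi).$$

An $L^2$ solution is bounded, by finitely many applications of (3). A bounded solution has bounded continuous gradient, and lies in $(H^2)^2$ by (5). So the four solution spaces coincide. Differentiating (1) shows that they contain the pairs $(\partial_ju,\partial_jv)$.

For bounded functions, define

$$Sf=ab\,R\big(v^{a-1}R(u^{b-1}f)\big),\qquad\langle f,g\rangle=\int_{\mathbb R^N} u^{b-1}fg .$$

By (5) and Fubini's theorem, $S$ is symmetric for this inner product. Also

$$Su=ab\,u,\qquad S\partial_ju=\partial_ju,\qquad S\phi=\phi .$$

After subtracting translation modes, we may assume $\langle\phi,\partial_ju\rangle=0$ for all $j$. We must show that $\phi=0$, which also gives $\psi=0$.

### Step 1: $\phi$ is radial

Fix a unit vector $e$. Let $\bar x$ be the reflection of $x$ in $e^\perp$, and let $\Omega=\{x\cdot e>0\}$. If $f$ is bounded and odd under this reflection, then so is $Rf$, and

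$$Rf(x)=\int_\Omega\big[G(x-z)-G(x-\bar z)\big]f(z)\,dz .$$

This kernel is positive on $\Omega\times\Omega$. Hence $Sf>0$ in $\Omega$ whenever $f$ is odd, nonzero, and nonnegative in $\Omega$.

The function $\omega=-\partial_eu$ is odd, fixed by $S$, and positive in $\Omega$ by Lemma 3. The function $\chi(x)=\phi(x)-\phi(\bar x)$ is odd, fixed by $S$, and orthogonal to $\omega$.

Suppose $\chi\ne0$. By orthogonality, it changes sign in $\Omega$. Let $\chi_+$ and $\chi_-$ be the odd extensions of its positive and negative parts there. Both $S\chi_+$ and $S\chi_-$ are positive in $\Omega$, so

$$\chi_++\chi_-=|\chi|=|S\chi_+-S\chi_-|<S(\chi_++\chi_-)\qquad\text{in }\Omega .$$

But the first and last expressions have the same inner product with $\omega$, because $S\omega=\omega$. This contradiction shows that $\chi=0$. Since $e$ was arbitrary, $\phi$ is radial.

### Step 2: $\phi=0$

Let $\mathcal C$ be the cone of bounded radial $C^1$ functions $f$ such that $f/u$ is nondecreasing. Lemma 1, applied first with $g=u^b$ and then with $g=v^a$, shows that $S\mathcal C\subset\mathcal C$.

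Write $\dot u=ru'$ and $\dot v=rv'$, and put $\zeta=\dot u+\frac Nqu$. These functions are bounded by (5). Since $r^{N-1}u^b\zeta=\frac1q(r^Nu^q)'$, integration by parts gives

$$\langle\zeta,f\rangle=-\frac{|\mathbb S^{N-1}|}q\int_0^\infty r^Nu^q\,(f/u)'\,dr\le0\qquad\text{for }f\in\mathcal C. \tag{10}$$

In particular, $\langle\zeta,u\rangle=0$.

Applying $x\cdot\nabla$ to (1) gives $(-\Delta+1)\dot u=av^{a-1}\dot v+2v^a-2u$, and similarly for $\dot v$. Thus

$$\dot u=aR(v^{a-1}\dot v)+2u-2Ru,\qquad \dot v=bR(u^{b-1}\dot u)+2v-2Rv. \tag{11}$$

Substituting the second identity into the first, we find

$$\kappa:=\frac{S\zeta-\zeta}u=2\,\frac{Ru}u+2a\,\frac{R(v^{a-1}Rv)}{R(v^a)}+\text{constant}.$$

By Lemma 4, the first quotient on the right is strictly increasing. The second is nondecreasing, by Lemma 1 and $Rv\preceq v$. So $\kappa$ is strictly increasing. Moreover,

$$\int_{\mathbb R^N}\kappa u^q=\langle\zeta,Su-u\rangle=(ab-1)\langle\zeta,u\rangle=0.$$

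Hence there is $r_0>0$ with $\kappa<0$ on $[0,r_0)$ and $\kappa>0$ on $(r_0,\infty)$.

Now put

$$h=\frac\phi u,\qquad h^*(r)=\int_{r_0}^r|h'(s)|\,ds,\qquad\phi^*=u\,h^* .$$

The function $\phi^*$ is bounded. Indeed, $|h'|=|\phi'+y\phi|/u\le C/u$. Also $\int_0^r ds/u(s)\le C/u(r)$, because $(1/u)'=y/u$ and $y\to1$.

By construction $\phi^*\pm\phi\in\mathcal C$, and applying $S$ gives $S\phi^*\pm\phi\in\mathcal C$. This says that $(S\phi^*/u)'\ge|h'|$, that is, $S\phi^*-\phi^*\in\mathcal C$. By (10) and the symmetry of $S$,

$$0\ge\langle\zeta,S\phi^*-\phi^*\rangle=\langle S\zeta-\zeta,\phi^*\rangle=\int_{\mathbb R^N}\kappa\,h^*u^q .$$

But $\kappa h^*\ge0$ everywhere, and $\kappa$ vanishes only at $r_0$. Hence $h^*\equiv0$, so $\phi$ is a multiple of $u$. Then $\phi=S\phi=ab\,\phi$, which forces $\phi=0$. This completes the proof of the Theorem. $\square$

## 6. Prescribed bilinear mass

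The classification of normalised solutions in [CR, Theorem 1.1] follows by scaling. Put $\gamma=\frac1\theta-1-\frac N2$. It vanishes exactly when $\frac1p+\frac1q=\frac N{N+2}$.

**Corollary.** *Let $M>0$. Consider triples $(\mu,U,V)$, with $\mu>0$ and $U,V$ positive and tending to zero at infinity, that solve classically*

$$-\Delta U+\mu U=V^{p-1},\qquad-\Delta V+\mu V=U^{q-1},\qquad\int UV=M.$$

*If $\gamma\ne0$, there is exactly one triple up to translation. If $\gamma=0$, triples exist exactly when $M=\frac2{N+2}C_*^{-(N+2)/2}$, and then there is one for each $\mu>0$, up to translation. This critical mass equals the action of the profile.*

*Proof.* Let $(u,v)$ be the profile. By the Theorem, the solutions of the two equations at frequency $\mu$ are the translates of

$$\big(\mu^{1/(q\theta)}u(\sqrt\mu\,x),\ \mu^{1/(p\theta)}v(\sqrt\mu\,x)\big).$$

Their mass is $\mu^\gamma\int uv$, so it only remains to compute $\int uv$.

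By (4) and (6), $E:=\int u^q=\int v^p=C_*^{-1/\theta}$. Multiplying the first identity in (11) by $u^b$ and integrating gives

$$-\frac NqE=-\frac{aN}pE+2E-2\int uv,\qquad\text{so}\qquad \int uv=\Big(1-\frac{N\theta}2\Big)E.$$

The action $\int(\nabla u\cdot\nabla v+uv-u^q/q-v^p/p)$ equals $\theta E$. When $\gamma=0$, both $\theta$ and $1-N\theta/2$ equal $2/(N+2)$. $\square$

## References

[ACS] Y. An, J.-L. Chern, J. Shi, *Uniqueness of positive solutions to some coupled cooperative variational elliptic systems*, Trans. Amer. Math. Soc. 370 (2018), 5209–5243.

[BMR] D. Bonheure, E. Moreira dos Santos, M. Ramos, *Ground state and non-ground state solutions of some strongly coupled elliptic systems*, Trans. Amer. Math. Soc. 364 (2012), 447–491.

[BS] J. Busca, B. Sirakov, *Symmetry results for semilinear elliptic systems in the whole space*, J. Differential Equations 163 (2000), 41–56.

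[CR] D. Cassani, G. Romani, *Normalised Hamiltonian elliptic systems: a Gagliardo–Nirenberg inequality for bilinear mass*, arXiv:2610.08774 (2026).

[CW] R. Chen, J. Wang, *Uniqueness and nondegeneracy of positive solutions for a quadratic Schrödinger system*, arXiv:2612.05010 (2026).

[Ka] S. Karlin, *Total Positivity*, Vol. I, Stanford University Press, 1968.

[Kr] M. A. Krasnosel'skii, *Positive Solutions of Operator Equations*, Noordhoff, 1964.

[Kw] M. K. Kwong, *Uniqueness of positive solutions of $\Delta u-u+u^p=0$ in $\mathbb R^n$*, Arch. Rational Mech. Anal. 105 (1989), 243–266.

[LL] E. H. Lieb, M. Loss, *Analysis*, 2nd ed., American Mathematical Society, 2001.

[St] E. M. Stein, *Singular Integrals and Differentiability Properties of Functions*, Princeton University Press, 1970.

[XZZ] J. Xia, C. Zhang, X. Zhang, *Positive solutions to the nonlinear Choquard equation: symmetry, uniqueness, and nondegeneracy*, arXiv:2611.05138 (2026).
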